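\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}

\title{Generalized tail bounds and kissing numbers from finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1cm}

\begin{abstract}
We give a short proof of Miller and Stephens-Davidowitz's generalization of Banaszczyk's tail bound. In place of Poisson summation we use a one-line inequality valid for every finite subset of $\R^n$. This removes the pointwise decay hypothesis on the test function, as well as the convergence hypotheses on its Fourier transform. Differentiating the same inequality gives their $\ell_p$ kissing number bound with a smaller constant, and extends it, on average, to non-lattice packings.
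\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\La=\Z b_1+\cdots+\Z b_n$ be the lattice generated by a basis of $\R^n$. We write $|\La|$ for its covolume and
\[
\La^* \ = \ \{x\in\R^n \ : \ x\cdot\la\in\Z \text{ for all } \la\in\La\}
\]
for its dual, which has covolume $1/|\La|$. Many comparisons between $\La$ and $\La^*$ rest on the fact that a Gaussian puts little of its mass on distant lattice points. The precise statement, which goes back to Banaszczyk~\cite{Ban}, is that
\begin{equation}\label{eq:ban}
\sum_{\substack{\la\in\La\\ \|\la+v\|_2\ge r}} e^{-\pi\|\la+v\|_2^2}
\ \ \le \ \ \Big(\frac{2\pi e r^2}{n}\Big)^{n/2} e^{-\pi r^2}\sum_{\la\in\La}e^{-\pi\|\la\|_2^2}
\end{equation}
whenever $v\in\R^n$ and $r\ge\sqrt{n/(2\pi)}$.

Miller and Stephens-Davidowitz~\cite[Theorem~2.3]{MS} extended \eqref{eq:ban} to positive test functions $f$ whose Fourier transform is nonnegative and non-increasing on rays. Their tail bound, for an arbitrary set $K\subset\R^n$, is
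\begin{flalign}\label{eq:tailintro}
\text{(\textbf{Theorem~\ref{thm:main}, Part~\ref{part2}}:)}
&&\sum_{\substack{\la\in\La\\ \la+v\notin K}} f(\la+v) \ \ \le \ \ \nu_f(K)\sum_{\la\in\La}f(\la)\,, &&
\end{flalign}
where\footnote{A supremum over the empty set is taken to be $0$.}
\begin{equation}\label{eq:nu}
\nu_f(K) \ \ := \ \ \inf_{0<u\le1}\ \sup_{x\notin K}\ \frac{f(x)}{u^nf(ux)}\,.
\end{equation}
Their theorem has two further parts: a comparison of lattice sums at two scales, and a lower bound for sums of $\wh f$ over cosets of $\La^*$. We give a simpler proof of all three parts, under weaker hypotheses.

\subsection{Tail bounds without Poisson summation}

The proof in~\cite{MS} passes to $\La^*$ by Poisson summation, compares terms there, and passes back. So do the other proofs of \eqref{eq:ban} that we know, including those of Tian, Liu, and Xu~\cite{TLX}, Bost~\cite{Bost}, and Qu, Tian, and Xu~\cite{QTX}. For general $f$ this route has a cost. One must assume that $f(x)=O((1+\|x\|_2)^{-n-\delta})$ and that the dual sums converge, establish the summation formula in that generality (in~\cite{MS}, by a mollification argument in an appendix), and then check the convergence in each application.

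Our observation is that the tail bound has nothing to do with duality, or even with lattices. For \emph{every} finite set $A\subset\R^n$, every $v\in\R^n$, and every $t\ge1$,
\begin{equation}\label{eq:finiteintro}
\sum_{a,a'\in A} f\big(\tfrac{a-a'+v}{t}\big) \ \ \le \ \ t^n\sum_{a,a'\in A}f(a-a')\,,
\end{equation}
because the two sides are integrals against the same nonnegative weight $|\sum_{a\in A}e^{2\pi i a\cdot r}|^2$. Taking $A$ to be a large box in $\La$ leads directly to \eqref{eq:tailintro}. The third part of the theorem mentions $\La^*$, so its proof needs some link between the two lattices. We obtain that link in a few lines as a \emph{consequence} of \eqref{eq:finiteintro}. No Fourier series is summed anywhere, and the only result we quote in the proof is the Fourier inversion formula.

The ingredients have a history. The passage from a two-scale comparison to a tail bound, and from there to transference, is Banaszczyk's, in the general form given in~\cite{MS}. Cohn and Zhao~\cite{CZ} and Cohn and de~Courcy-Ireland~\cite{CdCI} avoid Poisson summation in the linear programming bounds by applying positive definiteness to bounded pieces of a configuration. Comparison against a squared exponential sum is the classical majorant principle (see~\cite[Chapter~7]{Mon}). The closest relative of \eqref{eq:finiteintro} that we know is in the theory of magnitude~\cite{Mec,LM}, where monotonicity of the Fourier transform is used to compare the kernel $e^{-\|x-y\|}$ at two scales. Our contribution is to see that these ideas prove the whole theorem of~\cite{MS}.

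\subsection{Applications to kissing numbers}

Let $0<p\le2$ and $\|x\|_p=(|x_1|^p+\cdots+|x_n|^p)^{1/p}$, and let $\sigma_p(\La)$ be the least value of $\|\la\|_p$ on $\La\setminus\{0\}$. Differentiating \eqref{eq:finiteintro} at $t=1$, with $f(x)=e^{-\|x\|_p^p}$, shows that
\begin{flalign}\label{eq:kissintro}
\text{(\textbf{Theorem~\ref{thm:handshake}}:)}
&&\#\{\la\in\La \ : \ \|\la\|_p=\sigma_p(\La)\} \ \ \le \ \ \tfrac np\,e^{1+n/p}\,. &&
\end{flalign}
This is the kissing number bound of~\cite{MS}, improved by a factor of $10$. The same bound holds for the average number of contacts in any finite packing of translates of an $\ell_p$ ball, when $1\le p\le 2$.

\section{Finite sums and tail bounds}\label{sec:tail}

Put $e(y)=e^{2\pi iy}$ and $\wh g(x)=\int_{\R^n}g(r)e(-r\cdot x)\,dr$. We call $g$ \emph{doubly positive} if it is bounded, continuous, and integrable, with $g\ge0$ and $\wh g\ge0$. For such $g$ the transform $\wh g$ is integrable, and the inversion formula
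\begin{equation}\label{eq:inv}
g(x) \ \ = \ \ \int_{\R^n}\wh g(r)\,e(r\cdot x)\,dr
\end{equation}
holds for all $x$ \cite[Corollary~I.1.26]{SW}.\footnote{Here is the standard proof. By Fubini's theorem, $\int\wh g(r)e(r\cdot x)e^{-\pi\varepsilon^2\|r\|_2^2}dr=\int g(x+\varepsilon y)e^{-\pi\|y\|_2^2}dy$, which tends to $g(x)$ as $\varepsilon\to0$. At $x=0$, monotone convergence shows that $\wh g$ is integrable. Dominated convergence then gives \eqref{eq:inv}.}
Since $g$ and $\wh g$ are real, both are even. Hence $\wh g$ is also doubly positive, and its transform is $g$.

To a finite non-empty set $A\subset\R^n$ we attach the weight
\begin{equation}\label{eq:P}
P_A(r) \ \ := \ \ \frac1{\#A}\sum_{a,a'\in A}e\big((a-a')\cdot r\big) \ \ = \ \ \frac1{\#A}\Big|\sum_{a\in A}e(a\cdot r)\Big|^2 \ \ \ge \ \ 0\,.
\end{equation}
Lattice sums are recovered from the boxes $A_N=\{\sum_i k_ib_i : k_i\in\Z,\ 0\le k_i<N\}$: for any $h:\La\to[0,\infty)$,
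\begin{equation}\label{eq:box}
\lim_{N\to\infty}\ \frac1{\#A_N}\sum_{a,a'\in A_N}h(a-a') \ \ = \ \ \sum_{\la\in\La}h(\la)\,,
\end{equation}
where the value $+\infty$ is allowed. Indeed, $\la=\sum_ik_ib_i$ is counted on the left with weight $\prod_i\max(0,1-|k_i|/N)$, which increases to $1$.

Finally, we call $f$ \emph{admissible} if it is doubly positive, $f>0$ everywhere, and $\wh f(tr)\le\wh f(r)$ for all $r\in\R^n$ and $t\ge1$. The continuity and decay assumed in~\cite{MS} make $f$ bounded, integrable, and summable over every lattice. The following statement therefore contains \cite[Theorem~2.3]{MS}.

\begin{thm}[Generalized tail bounds]\label{thm:main}
Let $f$ be admissible, and let $\La\subset\R^n$ be a lattice with $\sum_{\la\in\La}f(\la)<\infty$. Let $v\in\R^n$, and let $K\subset\R^n$ be any set with $\nu_f(K)<\infty$.
\begin{enumerate}
\item\label{part1} For all $t\ge1$,
\begin{equation}\label{eq:part1}
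\sum_{\la\in\La}f\big(\tfrac{\la+v}{t}\big) \ \ \le \ \ t^n\sum_{\la\in\La}f(\la)\,.
\end{equation}
\item\label{part2} We have
\begin{equation}\label{eq:part2}
\sum_{\substack{\la\in\La\\ \la+v\notin K}}f(\la+v) \ \ \le \ \ \nu_f(K)\sum_{\la\in\La}f(\la)\,.
\end{equation}
\item\label{part3} If $K\cap\La\subset\{0\}$, then
\begin{equation}\label{eq:part3}
\sum_{\la\in\La^*}\wh f(\la+v) \ \ \ge \ \ (1-2\nu_f(K))\sum_{\la\in\La^*}\wh f(\la)\,,
\end{equation}
and both sums converge.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:inv}, $f(y/t)=t^n\int\wh f(tr)e(r\cdot y)\,dr$. Since $P_A\ge0$ and $|\wh f(tr)e(r\cdot v)|\le\wh f(r)$, every finite non-empty set $A$ satisfies
\begin{equation}\label{eq:key}
\begin{aligned}
\frac1{\#A}\sum_{a,a'\in A}f\big(\tfrac{a-a'+v}{t}\big)
\ \ &= \ \ t^n\int_{\R^n}\wh f(tr)\,e(r\cdot v)\,P_A(r)\,dr\\
&\le \ \ t^n\int_{\R^n}\wh f(r)\,P_A(r)\,dr
\ \ = \ \ \frac{t^n}{\#A}\sum_{a,a'\in A}f(a-a')\,.
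\end{aligned}
\end{equation}
Taking $A=A_N$ and using \eqref{eq:box} proves Part~\ref{part1}.

For Part~\ref{part2}, fix $c>\nu_f(K)$. By \eqref{eq:nu} there is a $u\in(0,1]$ with $f(x)\le c\,u^nf(ux)$ for all $x\notin K$. The left-hand side of \eqref{eq:part2} is thus at most $c\,u^n\sum_{\la\in\La}f(u(\la+v))$, which is at most $c\sum_{\la\in\La}f(\la)$ by Part~\ref{part1}. Now let $c$ decrease to $\nu_f(K)$.

For Part~\ref{part3}, note that when $t=1$ the proof of Part~\ref{part1} uses only double positivity. Thus every doubly positive $g$ satisfies
\begin{equation}\label{eq:shift}
\sum_{\la\in\La}g(\la+x) \ \ \le \ \ \sum_{\la\in\La}g(\la) \qquad\text{for all } x\in\R^n\,.
\end{equation}
Let $D$ be a fundamental parallelepiped of $\La$, and take $A\subset\La^*$. Then $P_A$ is $\La$-periodic, and $\int_DP_A=|\La|$ because the terms of \eqref{eq:P} with $a\ne a'$ integrate to zero. By \eqref{eq:shift},
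\[
\frac1{\#A}\sum_{a,a'\in A}\wh g(a-a') \ = \ \int_{\R^n}g\,P_A \ = \ \int_D\sum_{\la\in\La}g(\la+x)\,P_A(x)\,dx \ \le \ |\La|\sum_{\la\in\La}g(\la)\,.
\]
Letting $A$ run through boxes in $\La^*$ gives the inequality ``$\le$'' in
\begin{equation}\label{eq:dual}
\sum_{\la\in\La^*}\wh g(\la) \ \ = \ \ |\La|\sum_{\la\in\La}g(\la)\,,
\end{equation}
and the same inequality for $\wh g$ and $\La^*$ gives ``$\ge$''. In particular $\sum_{\la\in\La^*}\wh f(\la)$ is finite, and so is $\sum_{\la\in\La^*}\wh f(\la+v)$, by \eqref{eq:shift} for $\wh f$ and $\La^*$.

Now take $g(x)=f(x)(1+\cos(2\pi v\cdot x))$. It is doubly positive, since $\wh g(x)=\wh f(x)+\frac12\wh f(x+v)+\frac12\wh f(x-v)$. Part~\ref{part2} with no shift shows that $f(0)\ge(1-\nu_f(K))\sum_{\la\in\La}f(\la)$. Using the evenness of $\wh f$, and \eqref{eq:dual} first for $g$ and then for $f$, we find
\[
\sum_{\la\in\La^*}\big(\wh f(\la)+\wh f(\la+v)\big) \ = \ |\La|\sum_{\la\in\La}g(\la) \ \ge \ 2|\La|f(0) \ \ge \ 2(1-\nu_f(K))\sum_{\la\in\La^*}\wh f(\la)\,.
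\]
This is \eqref{eq:part3}.
\end{proof}

Identity \eqref{eq:dual} is the unshifted Poisson formula for doubly positive functions, and we do not claim that it is new. Bounding nonnegative Fourier coefficients by means of the Fej\'er kernel $P_{A_N}$ is a classical device (cf.~\cite{Pal}), and positivity is used as a substitute for decay in the addendum to~\cite{BU}. Parts~\ref{part1} and~\ref{part2} make no use of it. Indeed, running the proof of Part~\ref{part2} with \eqref{eq:key} in place of Part~\ref{part1} gives a tail bound with no lattice in it.

\begin{cor}\label{cor:finite}
If $f$ is admissible, $A\subset\R^n$ is finite, $v\in\R^n$, and $\nu_f(K)<\infty$, then
\[
\sum_{\substack{a,a'\in A\\ a-a'+v\notin K}}f(a-a'+v) \ \ \le \ \ \nu_f(K)\sum_{a,a'\in A}f(a-a')\,.
\]
\end{cor}

For completeness we include the transference bound \cite[Theorem~2.16]{MS}, deduced as in that paper. Let $K$ be compact and starlike about the origin, with the origin in its interior. Put $\|x\|_K=\min\{r\ge0:x\in rK\}$, and
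\[
\sigma_K(\La) \ = \ \min_{\la\in\La\setminus\{0\}}\|\la\|_K\,,\qquad
\rho_K(\La) \ = \ \sup_{v\in\R^n}\ \min_{\la\in\La}\|\la-v\|_K\,.
\]

\begin{thm}[Generalized transference bound]\label{thm:transference}
Let $f$ and $\wh f$ be admissible, with $f$ summable over every lattice. If $K$ and $K'$ are sets as above with $2\nu_f(K)+\nu_{\wh f}(K')<1$, then every lattice $\La\subset\R^n$ satisfies
\begin{equation}
\sigma_K(\La)\,\rho_{K'}(\La^*) \ \ \le \ \ 1\,.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\sigma_K(\La)>1$, so that $K\cap\La=\{0\}$. The sum $S=\sum_{\la\in\La^*}\wh f(\la)$ is positive and finite. If some coset $\La^*+v$ missed $K'$, then Part~\ref{part3} for $f$ and Part~\ref{part2} for $\wh f$ would give
\[
(1-2\nu_f(K))\,S \ \ \le \ \ \sum_{\la\in\La^*}\wh f(\la+v) \ \ \le \ \ \nu_{\wh f}(K')\,S\,,
\]
contrary to hypothesis. Hence $\rho_{K'}(\La^*)\le1$. For general $\La$, apply this to $s\La$ to get $\rho_{K'}(\La^*)\le s$ for every $s>1/\sigma_K(\La)$.
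\end{proof}

\section{Applications of Theorem~\ref{thm:main} and its proof}\label{sec:apps}

The $\ell_2$ and $\ell_1$ transference bounds of~\cite{MS} follow from Theorem~\ref{thm:transference} by numerical estimates of $\nu_f$, to which we have nothing to add. We consider two applications in which finite sums give something more.

\subsection{Banaszczyk's bound for arbitrary point sets}

Let $f(x)=\wh f(x)=e^{-\pi\|x\|_2^2}$, and let $K$ be the open Euclidean ball of radius $r\ge\sqrt{n/(2\pi)}$. Choosing $u=\sqrt{n/(2\pi)}/r$ in \eqref{eq:nu} gives
\[
\nu_f(K) \ \ \le \ \ u^{-n}e^{-\pi(1-u^2)r^2} \ \ = \ \ (2\pi er^2/n)^{n/2}e^{-\pi r^2}\,.
\]
Part~\ref{part2} is then \eqref{eq:ban}. By Corollary~\ref{cor:finite}, the same inequality holds with $\la$ running over the differences of any finite set, counted with multiplicity.

\subsection{The handshake number in \texorpdfstring{$\ell_p$}{lp} norms for \texorpdfstring{$0<p\le2$}{0<p<=2}}

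Let $f_p(x)=e^{-\|x\|_p^p}$ with $0<p\le2$. We use the classical fact that, in one variable,
\[
e^{-|x|^p} \ \ = \ \ \int_0^\infty e^{-\pi s^2x^2}\,d\alpha(s)
\]
for some probability measure $\alpha$ on $(0,\infty)$ (see~\cite{Sch} or \cite[Lemma~5]{EOR}). By Fubini's theorem its Fourier transform is $\int_0^\infty s^{-1}e^{-\pi r^2/s^2}d\alpha(s)$, which is nonnegative and non-increasing in $|r|$. Taking the product over the coordinates shows that $f_p$ is admissible. In contrast to~\cite{MS}, we need no asymptotics for $\wh f_p$.

The lattice case of the next theorem is \cite[Theorem~3.12]{MS} with a factor of $10$ removed. For $u=1$, better lattice bounds are known for some $p$, notably $p=2$~\cite{KL} and $p=1$, where N.~Miller~\cite{NM} obtained $12(2^n-1)$. We have not seen the statement for finite sets elsewhere. For $p=1$ it bounds the \emph{average} number of contacts in a finite translative packing of cross-polytopes by $ne^{n+1}$, while \cite{NM} bounds the \emph{maximum} number by $2.9162^{(1+o(1))n}$.

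\begin{thm}[$\ell_p$ handshake number bound]\label{thm:handshake}
Let $0<p\le2$, $u\ge1$, and $\sigma>0$. If $A\subset\R^n$ is finite and non-empty, and $\|a-a'\|_p\ge\sigma$ for all distinct $a,a'\in A$, then
\begin{equation}\label{eq:pairs}
\frac1{\#A}\,\#\{(a,a')\in A^2 \ : \ 0<\|a-a'\|_p\le u\sigma\} \ \ \le \ \ \tfrac np\,e^{u^p(1+n/p)}\,.
\end{equation}
Consequently, every lattice $\La\subset\R^n$ satisfies
\begin{equation}\label{eq:handshake}
\#\{\la\in\La \ : \ 0<\|\la\|_p\le u\,\sigma_p(\La)\} \ \ \le \ \ \tfrac np\,e^{u^p(1+n/p)}\,.
\end{equation}
\end{thm}

\begin{proof}
Put $m=n/p$, rescale so that $\sigma^p=m+1$, and write $d_{aa'}=\|a-a'\|_p^p$. For $f=f_p$ and $v=0$, inequality \eqref{eq:key} reads
\[
\sum_{a,a'\in A}e^{-d_{aa'}/t^p} \ \ \le \ \ t^n\sum_{a,a'\in A}e^{-d_{aa'}} \qquad (t\ge1)\,.
\]
The two sides agree at $t=1$, so we may compare their derivatives there.\footnote{For Gaussians on a lattice, the result is Banaszczyk's second moment estimate \cite[\S1]{Ban}.} Dividing by $p$ and separating the terms with $a=a'$, we get
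\[
\sum_{a\ne a'}(d_{aa'}-m)\,e^{-d_{aa'}} \ \ \le \ \ m\,\#A\,.
\]
Here $d_{aa'}-m\ge1$ in every term, and each pair counted in \eqref{eq:pairs} contributes at least $e^{-u^p(m+1)}$. This proves \eqref{eq:pairs}. To obtain \eqref{eq:handshake}, take $A=A_N$ and $\sigma=\sigma_p(\La)$, and apply \eqref{eq:box} to the indicator function of the set being counted.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{BU} V.~Betz and D.~Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, with addendum, arXiv:1007.2224.

\bibitem{Bost} J.-B.~Bost, \emph{Euclidean lattices, theta invariants, and thermodynamic formalism}, arXiv:1909.04992.

\bibitem{CdCI} H.~Cohn and M.~de~Courcy-Ireland, \emph{The Gaussian core model in high dimensions}, Duke Math. J. \textbf{167} (2018), 2417--2455.

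\bibitem{CZ} H.~Cohn and Y.~Zhao, \emph{Sphere packing bounds via spherical codes}, Duke Math. J. \textbf{163} (2014), 1965--2002.

\bibitem{EOR} N.~D.~Elkies, A.~M.~Odlyzko, and J.~A.~Rush, \emph{On the packing densities of superballs and other bodies}, Invent. Math. \textbf{105} (1991), 613--639.

\bibitem{KL} G.~A.~Kabatiansky and V.~I.~Levenshtein, \emph{On bounds for packings on a sphere and in space}, Problemy Peredachi Informatsii \textbf{14} (1978), 3--25.

\bibitem{LM} T.~Leinster and M.~W.~Meckes, \emph{The magnitude of a metric space: from category theory to geometric measure theory}, arXiv:1606.00095.

\bibitem{Mec} M.~W.~Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. \textbf{42} (2015), 549--572.

\bibitem{NM} N.~Miller, \emph{On the kissing number of the cross-polytope}, arXiv:2501.09245.

\bibitem{MS} S.~D.~Miller and N.~Stephens-Davidowitz, \emph{Kissing numbers and transference theorems from generalized tail bounds}, SIAM J. Discrete Math. \textbf{33} (2019), 1313--1325. Theorem numbers refer to arXiv:1802.05708.

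\bibitem{Mon} H.~L.~Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

\bibitem{Pal} R.~E.~A.~C.~Paley, \emph{On Fourier series with positive coefficients}, J. London Math. Soc. \textbf{7} (1932), 205--208.

\bibitem{QTX} H.~Qu, C.~Tian, and G.~Xu, \emph{A note on Banaszczyk's inequality}, arXiv:2605.10461.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Metric spaces and completely monotone functions}, Ann. of Math. \textbf{39} (1938), 811--841.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{TLX} C.~Tian, M.~Liu, and G.~Xu, \emph{Measure inequalities and the transference theorem in the geometry of numbers}, Proc. Amer. Math. Soc. \textbf{142} (2014), 47--57.

\end{thebibliography}

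\end{document}
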